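\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[all]{xy}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{notn}[equation]{Notation}
\newtheorem{rem}[equation]{Remark}

\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\LA}{\Lambda}
\newcommand{\SI}{\Sigma}
\newcommand{\id}{\mathrm{id}}

\title{Unital operads, monoids, and bimodules}
\author{Claude}
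\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
May, Zhang, and Zou proved that based operads, and in particular unital operads, are the monoids for a Kelly product on $\LA$-sequences. We give a short proof. The $\LA$-sequences are the bimodules over the operad $\sU$ whose algebras are based objects, and their Kelly product is the composition product relative to $\sU$. The monoidal structure and the description of its monoids then follow just as they do for bimodules over a ring.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Soon after May introduced operads \cite{MayGeo}, Kelly recognized them as the monoids for a product on symmetric sequences \cite{Kelly}. A preferred operation of arity zero can be fed into any of the inputs of an operation, so an operad that has one is acted on by injections as well as by permutations. May stated a version of Kelly's theorem that takes account of this in \cite{MayOp}, and May, Zhang, and Zou proved it in \cite{MZZ}. Our purpose is to give a simpler proof. We first fix the terms.

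Let $(\sV,\otimes,\mI)$ be a bicomplete symmetric monoidal category in which $\otimes$ preserves colimits in each variable; see Remark~\ref{hyp}. Write $\emptyset$ for its initial object and $A\cdot X$ for the coproduct of copies of $X$ indexed by a set $A$. Let $\LA$ be the category of the sets $\mathbf n=\{1,\dots,n\}$, $n\geq 0$, and their injections, and let $\SI$ be its subcategory of bijections. We evaluate functors on these categories at arbitrary finite sets $R,S,T$ by choosing numberings.

\begin{defn}
A \emph{based operad} is an operad $\sC$ in $\sV$ with a base map $\eta\colon\mI\to\sC(\mathbf 0)$. It is \emph{unital} if $\sC(\mathbf 0)=\mI$ and $\eta=\id$. Morphisms are required to preserve $\eta$.
\end{defn}

\begin{notn}
A \emph{$\SI$-sequence} is a functor $\SI^{op}\to\sV$. A \emph{$\LA$-sequence} is a functor $\sD\colon\LA^{op}\to\sV$ with a base map $\eta\colon\mI\to\sD(\mathbf 0)$, and it is \emph{unital} if $\eta$ is the identity. With the natural transformations that preserve $\eta$, the $\LA$-sequences form a category $\LA^{op}[\sV]_{\mI_0}$, and the unital ones form a full subcategory $\LA^{op}_{\mI}[\sV]$. Here $\mI_0$ is $\mI$ at level $0$ and $\emptyset$ above. We write $\sU$ for the unital $\LA$-sequence $\LA(-,\mathbf 1)\cdot\mI$, which is $\mI$ at levels $0$ and $1$ and $\emptyset$ above. It is called $\mI_1$ in \cite{MZZ}.
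\end{notn}

\begin{defn}[{\cite[Definition 4.2]{MZZ}}]\label{kellydef}
The Day powers of a $\LA$-sequence $\sE$ are
\[
\sE^{\boxtimes T}(S)=\int^{(A_t)\in\LA^T}\LA\Big(S,\coprod_{t\in T}A_t\Big)\cdot\bigotimes_{t\in T}\sE(A_t).
\]
They are contravariant in $S$ by precomposition. They are covariant in $T$: an injection $T\to T'$ inserts the empty set and the base map $\eta$ at each point outside its image. The \emph{Kelly product} of $\LA$-sequences is
\[
(\sD\odot\sE)(S)=\int^{T\in\LA}\sD(T)\otimes\sE^{\boxtimes T}(S).
\]
Its base map is that of $\sD$, followed by the canonical map from the term $T=\mathbf 0$.
\end{defn}

The same formulas with $\SI$ in place of $\LA$, and without base maps, define the composition product $\sD\circ\sE$ of $\SI$-sequences. We take the following classical result as known, as does \cite{MZZ}. See \cite{Kelly}, or \cite[\S\S2.2, 3.1]{Fresse} when $\sV$ is not closed.

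\begin{thm}[Kelly]\label{kelly}
The $\SI$-sequences form a monoidal category under $\circ$. Its unit $\sJ$ is $\mI$ at level $1$ and $\emptyset$ elsewhere, and its category of monoids is isomorphic to the category of operads in $\sV$.
\end{thm}

The theorem that we shall prove is \cite[Theorem 0.13]{MZZ}, together with the monoidal structures to which it refers.

\begin{thm}[May, Zhang, and Zou]\label{main}
The product $\odot$, with unit $\sU$, makes $\LA^{op}[\sV]_{\mI_0}$ a monoidal category and $\LA^{op}_{\mI}[\sV]$ a monoidal subcategory. Their categories of monoids are isomorphic to the categories of based operads and of unital operads in $\sV$, respectively.
\end{thm}

The model for the proof comes from algebra. For a ring $U$, the $U$-bimodules are monoidal under $\otimes_U$, and a monoid among them is a ring $C$ with a ring map $U\to C$. Now $\sU$ is an operad, hence a monoid under $\circ$, and we shall check the following dictionary.
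\[
\begin{array}{rcl}
\text{operad with a map from $\sU$}&=&\text{based operad}\\
\text{right action of $\sU$}&=&\text{action of the injections}\\
\text{left action of $\sU$}&=&\text{base map}\\
\sD\circ_{\sU}\sE&=&\sD\odot\sE
\end{array}
\]
The argument for rings then proves the theorem.

The proof in \cite{MZZ} has three stages. A finality argument compares Day convolution over $\LA$ and over $\SI$ (Theorem 3.4 there). A coend calculation shows that $-\odot\sE$ is strong symmetric monoidal for Day convolution, and associativity of $\odot$ is deduced from that (Proposition 4.7 and Theorem 4.5). Finally, monoid structures are compared along the quotient map $\sD\circ\sE\to\sD\odot\sE$ (Theorem 5.3). Here the first stage shrinks to one bijection of sets, and the other two are replaced by the argument for rings, which also supplies the coherence conditions. We use no result of \cite{MZZ}.

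\begin{rem}
The second line of the dictionary is due to Fresse \cite[5.1.7, 5.1.8]{Fresse}. It is recalled in \cite[Theorem 4.10]{MZZ}, where it serves to reinterpret the comparison of Day convolutions. Relative composition products go back to Rezk \cite{Rezk} and are developed in \cite{Fresse, GJ}. The facts about bimodules that we need are standard, and we include their proofs. Our contribution is to read the base map as a left action and to recognize $\odot$ as the resulting product of bimodules. We have not seen this in the literature.
\end{rem}

\begin{rem}\label{hyp}
The hypothesis stated in \cite{MZZ} is that $\otimes$ preserves finite colimits, but preservation of coproducts is also invoked, at the start of Section 3 there. Together these amount to our hypothesis. Some such strengthening is necessary: if only finite colimits are preserved, then $\odot$ can fail to be associative. The unital half of the theorem does hold under the weaker hypothesis.
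\end{rem}

Section~\ref{prel} gives the argument for rings in a monoidal category. Sections~\ref{bimod} and~\ref{prod} establish the dictionary, and Section~\ref{oper} deduces Theorem~\ref{main}. Section~\ref{remarks}, on which nothing else depends, proves the last two claims of Remark~\ref{hyp}.

\section{Categorical preliminaries}\label{prel}

Let $(\sM,\circ,J)$ be a monoidal category that has reflexive coequalizers, and assume that $\circ$ preserves them in each variable. We suppress the constraints of $\sM$ and write composition of morphisms by juxtaposition. Fix a monoid $U$ with product $\mu$ and unit $e$, and write $\lambda$ and $\rho$ for left and right actions of $U$.

For $U$-bimodules $D$ and $E$, define $D\circ_U E$ by the coequalizer
\[
\xymatrix@1@C=2.8pc{D\circ U\circ E\ar@<.6ex>[r]^-{\rho\circ 1}\ar@<-.6ex>[r]_-{1\circ\lambda}&D\circ E\ar[r]^-{q}&D\circ_U E.}
\]
Call a map out of $D\circ E$ \emph{balanced} if it coequalizes this pair. The pair has the common section $1\circ e\circ 1$, so each map $X\circ q\circ Y$ is again a coequalizer, and in particular an epimorphism. Therefore the outer actions on $D\circ E$ descend to $D\circ_U E$, and bimodule maps out of $D\circ_U E$ correspond to balanced bimodule maps out of $D\circ E$.

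\begin{prop}\label{ring1}
The $U$-bimodules form a monoidal category under $\circ_U$, with unit $U$. The associativity isomorphism is induced by that of $\circ$, and the unit isomorphisms are induced by the actions.
\end{prop}
\begin{proof}
The map $q\circ 1\colon D\circ E\circ F\to(D\circ_U E)\circ F$ is universal among maps that are balanced between $D$ and $E$. Since $q\circ U\circ F$ is an epimorphism, a map out of $(D\circ_U E)\circ F$ is balanced if and only if its composite with $q\circ 1$ is balanced between $E$ and $F$. Thus $(D\circ_U E)\circ_U F$ is the universal quotient of $D\circ E\circ F$ that is balanced in both places. By symmetry, so is $D\circ_U(E\circ_U F)$. This gives a natural associativity isomorphism, and it respects the outer actions.

The action $\lambda$ induces a bimodule map $U\circ_U E\to E$. Its inverse is $q(e\circ 1)$, since $\lambda(e\circ 1)=1$ and
\[
q(e\circ 1)\lambda=q(1\circ\lambda)(e\circ 1\circ 1)=q(\mu\circ 1)(e\circ 1\circ 1)=q.
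\]
Symmetrically, $\rho$ induces an isomorphism $D\circ_U U\to D$.

The quotient map from $D_1\circ\cdots\circ D_r$ to any bracketing of $D_1\circ_U\cdots\circ_U D_r$ is a composite of maps $X\circ q\circ Y$, hence an epimorphism. After precomposition with it, the pentagon axiom follows from the pentagon axiom of $\sM$, and the triangle axiom says that $q$ is balanced.
\end{proof}

\begin{prop}\label{ring2}
The category of monoids in $U$-bimodules is isomorphic to the category of monoids $C$ in $\sM$ equipped with a map of monoids $u\colon U\to C$.
\end{prop}
\begin{proof}
A monoid structure on a bimodule $C$ consists of a bimodule map $u\colon U\to C$ and a balanced bimodule map $\gamma\colon C\circ C\to C$. Precomposed with the quotient maps, the monoid axioms read
\begin{equation}\label{axioms}
\gamma(\gamma\circ 1)=\gamma(1\circ\gamma),\qquad \lambda=\gamma(u\circ 1),\qquad \rho=\gamma(1\circ u).
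\end{equation}
Since the actions are unital, $(C,\gamma,ue)$ is then a monoid in $\sM$. Since $u$ is right linear, $u\mu=\rho(u\circ 1)=\gamma(u\circ u)$, so $u$ is a map of monoids.

Conversely, let $u\colon U\to C$ be a map of monoids and let $\gamma$ be the product of $C$. Then \eqref{axioms} forces the definitions of $\lambda$ and $\rho$. They are the restrictions along $u$ of the actions of $C$ on itself, so $C$ is a bimodule and $u$ is a bimodule map. Precomposing the associativity of $\gamma$ with $u\circ 1\circ 1$, $1\circ u\circ 1$, and $1\circ 1\circ u$ shows in turn that $\gamma$ is left linear, balanced, and right linear.

These constructions are inverse to each other. In both categories a morphism is just a map that commutes with $\gamma$ and $u$, since these determine $\lambda$, $\rho$, and $ue$.
\end{proof}

\section{The operad $\sU$ and its bimodules}\label{bimod}

We use the standard description of $\circ$ by finite sets, as in \cite[\S2]{Ching}. For a $\SI$-sequence $\sE$ and a function $f\colon S\to T$, put
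\[
\sE[f]=\bigotimes_{t\in T}\sE(f^{-1}t).
\]
Then
\begin{equation}\label{circ}
(\sD\circ\sE)(S)=\int^{T\in\SI}\coprod_{f\colon S\to T}\sD(T)\otimes\sE[f].
\end{equation}
We call the $\sD(T)\otimes\sE[f]$ the \emph{components} of $\sD\circ\sE$. Likewise, $(\sD\circ\sE\circ\sF)(S)$ is a colimit of components $\sD(R)\otimes\sE[g]\otimes\sF[f]$, one for each chain $S\xrightarrow{f}T\xrightarrow{g}R$. The associativity isomorphism of $\circ$ regroups their tensor factors according to the fibers over $R$. Maps out of these products are determined by their restrictions to components.

The following well-known fact allows us to apply Section~\ref{prel}.

\begin{lem}\label{refl}
The product $\circ$ preserves reflexive coequalizers in each variable.
\end{lem}
\begin{proof}
Colimits of sequences are formed levelwise. By \eqref{circ} and induction on the number of tensor factors, it suffices to show that $\otimes$ preserves reflexive coequalizers in both variables at once. Let $d_0,d_1\colon A_1\to A_0$ and $d_0,d_1\colon B_1\to B_0$ have common sections $s$ and coequalizers $A$ and $B$. Then $A\otimes B$ is the universal quotient of $A_0\otimes B_0$ that coequalizes both the pair $d_i\otimes 1$ and the pair $1\otimes d_i$. A map that coequalizes these also coequalizes the pair $d_i\otimes d_i$. The converse follows by precomposing with $1\otimes s$ and $s\otimes 1$.
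\end{proof}

All of our calculations with $\sU$ rest on the observation that
\begin{equation}\label{U}
\sU[f]\cong\begin{cases}\mI&\text{if $f$ is injective,}\\ \emptyset&\text{otherwise.}\end{cases}
\end{equation}
Thus the components of $\sU\circ\sU$ are $\emptyset$ except for those indexed by $\mathbf 0\to\mathbf 0$, $\mathbf 0\to\mathbf 1$, and $\mathbf 1\to\mathbf 1$, which are $\mI$. Mapping these three by the identity makes $\sU$ an operad, with unit $\id\colon\mI\to\sU(\mathbf 1)$. The axioms hold because, on each component that is not $\emptyset$, all of the maps involved are the identity of $\mI$.

\begin{lem}\label{under}
The category of operads under $\sU$ is isomorphic to the category of based operads.
\end{lem}
\begin{proof}
Let $\sC$ be an operad with product $\gamma$ and unit $\iota\colon\mI\to\sC(\mathbf 1)$. A map of $\SI$-sequences $\sU\to\sC$ that preserves units is $\iota$ at level $1$ and an arbitrary map $\eta\colon\mI\to\sC(\mathbf 0)$ at level $0$. On the three components above, compatibility with products says that $\gamma\eta=\eta$, $\gamma(\iota\otimes\eta)=\eta$, and $\gamma(\iota\otimes\iota)=\iota$. These are instances of the unit axioms of $\sC$. A map of operads is a map under $\sU$ exactly when it preserves $\eta$.
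\end{proof}

\begin{prop}\label{dict}
The category of $\sU$-bimodules is isomorphic to $\LA^{op}[\sV]_{\mI_0}$, and the bimodule $\sU$ corresponds to the $\LA$-sequence $\sU$.
\end{prop}
\begin{proof}
Let $\sD$ be a $\SI$-sequence. By \eqref{U}, a map $\rho\colon\sD\circ\sU\to\sD$ is a family of maps $j^*\colon\sD(T)\to\sD(S)$, one for each injection $j\colon S\to T$, such that $(\tau j\sigma)^*=\sD(\sigma)j^*\sD(\tau)$ for bijections $\sigma$ and $\tau$. The unit axiom says that $\id^*=\id$. The components of $\sD\circ\sU\circ\sU$ other than $\emptyset$ are indexed by chains of injections $S\xrightarrow{j}T\xrightarrow{k}R$, and on these the associativity axiom says that $(kj)^*=j^*k^*$. So a right action is an extension of $\sD$ to a functor on $\LA^{op}$.

In $\sU\circ\sD$ only $T=\mathbf 0$ and $T=\mathbf 1$ contribute, so that $\sU\circ\sD=\mI_0\amalg\sD$. A map $\lambda\colon\sU\circ\sD\to\sD$ satisfies the unit axiom when it is the identity on $\sD$, and it is then given by an arbitrary map $\eta\colon\mI\to\sD(\mathbf 0)$. The remaining axioms are automatic. Indeed, the two maps to be compared on
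\[
\sU\circ\sU\circ\sD=\mI_0\amalg\mI_0\amalg\sD
\]
are both $(\eta,\eta,\id)$, and the two maps to be compared on
\[
\sU\circ\sD\circ\sU=\mI_0\amalg(\sD\circ\sU)
\]
are both $(\eta,\rho)$.

A map of $\SI$-sequences is right linear exactly when it commutes with the $j^*$, and left linear exactly when it preserves $\eta$. For the bimodule $\sU$, both $\eta$ and the map $\sU(\mathbf 1)\to\sU(\mathbf 0)$ are the identity.
\end{proof}

\section{The Kelly product as a relative product}\label{prod}

Let $\sE$ be a $\LA$-sequence and let $f\colon S\to T$ be a function. An injection $i\colon S'\to S$ restricts to injections $(fi)^{-1}t\to f^{-1}t$ and so induces $i^*\colon\sE[f]\to\sE[fi]$. An injection $j\colon T\to T'$ induces $j_*\colon\sE[f]\to\sE[jf]$, which inserts $\eta$ at each point outside the image of $j$.

\begin{lem}\label{day}
There is a natural isomorphism
\[
\sE^{\boxtimes T}(S)\cong\coprod_{f\colon S\to T}\sE[f]
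\]
under which injections act in the variables $S$ and $T$ by the maps $i^*$ and $j_*$.
\end{lem}
\begin{proof}
An injection $S\to\coprod_t A_t$ is a function $f\colon S\to T$ together with an injection $f^{-1}t\to A_t$ for each $t$. That is, naturally in $(A_t)$,
\[
\LA\Big(S,\coprod_t A_t\Big)\cong\coprod_{f\colon S\to T}\prod_t\LA(f^{-1}t,A_t).
\]
The right side is a coproduct of representable functors on $\LA^T$, so the co-Yoneda lemma gives the isomorphism. The summand $\sE[f]$ enters the coend at $A_t=f^{-1}t$ and the tautological bijection $S\to\coprod_t f^{-1}t$. Precomposing that bijection with $i$ gives $i^*$, and inserting empty sets and base maps gives $j_*$.
\end{proof}

\begin{thm}\label{rel}
Under the isomorphism of Proposition~\ref{dict}, $\sD\circ_{\sU}\sE$ is naturally isomorphic to $\sD\odot\sE$.
\end{thm}
\begin{proof}
By Lemma~\ref{day}, the coend $(\sD\odot\sE)(S)$ is given by \eqref{circ} with $\LA$ in place of $\SI$. It is therefore the quotient of $(\sD\circ\sE)(S)$ that coequalizes
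\begin{equation}\label{pair}
\sD(T)\otimes\sE[f]\xleftarrow{\ j^*\otimes 1\ }\sD(T')\otimes\sE[f]\xrightarrow{\ 1\otimes j_*\ }\sD(T')\otimes\sE[jf]
\end{equation}
for every chain $S\xrightarrow{f}T\xrightarrow{j}T'$ in which $j$ is injective.

By \eqref{U}, these same chains index the components of $(\sD\circ\sU\circ\sE)(S)$ that can differ from $\emptyset$, and such a component is
\[
\sD(T')\otimes\sU[j]\otimes\sE[f]\cong\sD(T')\otimes\sE[f].
\]
On it, $\rho\circ 1$ is $j^*\otimes 1$. The map $1\circ\lambda$ applies $\lambda$ over each point $t'\in T'$. This is the identity of $\sE(f^{-1}t)$ if $t'=j(t)$, and it is $\eta$ if $t'$ is outside the image of $j$. So $1\circ\lambda$ is $1\otimes j_*$. Thus \eqref{pair} is the pair that defines $\sD\circ_{\sU}\sE$, and the two quotients coincide.

It remains to compare the outer actions. The right action on $\sD\circ\sE$ applies that of $\sE$ in each fiber, so an injection $i\colon S'\to S$ acts on $\sD(T)\otimes\sE[f]$ by $1\otimes i^*$, as in Lemma~\ref{day}. The left action comes from that of $\sD$, so the base map is that of $\sD$ on the component $S=T=\mathbf 0$, as in Definition~\ref{kellydef}.
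\end{proof}

\section{Based and unital operads as monoids}\label{oper}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{kelly} and Lemma~\ref{refl}, Section~\ref{prel} applies to the monoid $\sU$ in $\SI$-sequences. By Propositions~\ref{ring1} and~\ref{dict} and Theorem~\ref{rel}, $\LA^{op}[\sV]_{\mI_0}$ is monoidal under $\odot$ with unit $\sU$. By Proposition~\ref{ring2}, its category of monoids is isomorphic to the category of operads under $\sU$. By Lemma~\ref{under}, that is the category of based operads.

If $\sE$ is unital, then $T\mapsto\sE^{\boxtimes T}(\mathbf 0)$ is constant at $\mI$. Since $\mathbf 0$ is terminal in $\LA^{op}$,
\[
(\sD\odot\sE)(\mathbf 0)\cong\operatorname{colim}_{\LA^{op}}\sD\cong\sD(\mathbf 0),
\]
compatibly with base maps. When $\sD$ is also unital, we take this colimit to be $\mI$ itself. The full subcategory $\LA^{op}_{\mI}[\sV]$ is then closed under $\odot$ and contains $\sU$, so it is monoidal. Its monoids are those whose base map is the identity. A monoid and the corresponding operad have the same base map, so these monoids correspond to the unital operads.
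\end{proof}

\begin{rem}
The structures obtained are the expected ones, as in \cite{MZZ}. The associativity isomorphism of $\odot$ regroups the tensor factors of each component. The unit isomorphisms, being induced by the actions, are the co-Yoneda isomorphisms for $\sU=\LA(-,\mathbf 1)\cdot\mI$ and $\sU^{\boxtimes T}\cong\LA(-,T)\cdot\mI$. The product of a monoid $\sC$ restricts on components to the structure maps $\gamma$ of the operad. Finally, the equation $\rho=\gamma(1\circ u)$ of \eqref{axioms} says that an injection $j$ acts on $\sC$ by substituting $\iota$ into the inputs in the image of $j$ and $\eta$ into the others.
\end{rem}

\section{Remarks on the preservation of colimits}\label{remarks}

In this section we assume only that $\sV$ is bicomplete and that $\otimes$ preserves finite colimits in each variable. Definition~\ref{kellydef} still makes sense, and Lemma~\ref{day} still holds, since its proof uses no preservation of colimits. Ching \cite{Ching} studies the failure of associativity of $\circ$ when $\otimes$ does not preserve colimits. The same failure occurs for $\odot$.

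\begin{prop}
There is such a category $\sV$ for which $\odot$ is not associative on $\LA^{op}[\sV]_{\mI_0}$.
\end{prop}
\begin{proof}
Let $\sV$ be the complete chain $\bot<0<1<2<\cdots<\omega<\top$. Define $\otimes$ by making $\bot$ absorbing, taking $0$ as the unit, adding positive integers, and setting all remaining products equal to $\top$. This is commutative and monotone. It is associative since a product of three elements greater than $0$ is their sum if all are finite and is $\top$ otherwise. It preserves finite joins since $\sV$ is a chain and $\bot$ is absorbing.

Let $\sN$ be the $\LA$-sequence that is constant at $0$. For $x\geq 0$, let $\langle x\rangle$ be $x$ at level $0$ and $\bot$ above. Coends in $\sV$ are joins, so Lemma~\ref{day} gives $\sN\odot\sN=\sN$ and $\sN\odot\langle x\rangle=\langle\sup_k x^{\otimes k}\rangle$. Therefore
\[
(\sN\odot\sN)\odot\langle 1\rangle=\langle\omega\rangle,\qquad
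\sN\odot(\sN\odot\langle 1\rangle)=\sN\odot\langle\omega\rangle=\langle\top\rangle.\qedhere
\]
\end{proof}

\begin{prop}
The statements about $\LA^{op}_{\mI}[\sV]$ in Theorem~\ref{main} hold for every such $\sV$.
\end{prop}
\begin{proof}
Let $\sE$ be unital. A function $S\to T$ is a partition $\pi$ of $S$ into nonempty blocks together with an injection $\pi\to T$, and its empty fibers contribute only factors $\mI$. So Lemma~\ref{day} gives $\sE^{\boxtimes T}(S)\cong\coprod_\pi\LA(\pi,T)\cdot\bigotimes_{B\in\pi}\sE(B)$, naturally in $T$. These coproducts are finite, and the co-Yoneda lemma gives
\begin{equation}\label{finite}
(\sD\odot\sE)(S)\cong\coprod_{\pi}\sD(\pi)\otimes\bigotimes_{B\in\pi}\sE(B).
\end{equation}

We now enlarge $\sV$. In a universe in which $\sV$ is small, let $\sW$ be the reflective subcategory of those presheaves of sets on $\sV$ that take finite coproducts to products. The internal hom for Day convolution of presheaves is $[P,Q](X)=\mathrm{Nat}(P,Q(X\otimes -))$, and it lies in $\sW$ whenever $Q$ does. Day's reflection theorem \cite{Day} says that a full reflective subcategory of a closed symmetric monoidal category that is stable under all functors $[P,-]$ is closed symmetric monoidal, with strong symmetric monoidal reflector. Thus Theorem~\ref{main} holds in $\sW$. Moreover, the Yoneda embedding $y\colon\sV\to\sW$ is fully faithful and strong symmetric monoidal, and it preserves finite coproducts. We take $y\mI$ as the unit of $\sW$.

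By \eqref{finite}, the canonical map $y\sD\odot y\sE\to y(\sD\odot\sE)$ is an isomorphism for unital $\sD$ and $\sE$. So $y$ embeds $\LA^{op}_{\mI}[\sV]$ as a full subcategory of $\LA^{op}_{\mI}[\sW]$ that, up to isomorphism, contains the unit and is closed under $\odot$. The monoidal structure therefore restricts. Since $y$ is fully faithful and strong symmetric monoidal, monoid structures and operad structures on a sequence $\sC$ correspond bijectively to those on $y\sC$, and likewise for morphisms. The isomorphism of categories for $\sW$ thus restricts to one for $\sV$.
\end{proof}

\begin{thebibliography}{MZZ}

\bibitem[Chi]{Ching}
M. Ching, \emph{A note on the composition product of symmetric sequences}, J. Homotopy Relat. Struct. \textbf{7} (2012), 237--254; arXiv:math/0510490.

\bibitem[Day]{Day}
B. Day, \emph{A reflection theorem for closed categories}, J. Pure Appl. Algebra \textbf{2} (1972), 1--11.

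\bibitem[Fre]{Fresse}
B. Fresse, \emph{Modules over operads and functors}, Lecture Notes in Math. 1967, Springer, 2009; arXiv:0704.3090.

\bibitem[GJ]{GJ}
N. Gambino and A. Joyal, \emph{On operads, bimodules and analytic functors}, Mem. Amer. Math. Soc. \textbf{249} (2017), no. 1184; arXiv:1405.7270.

\bibitem[Kel]{Kelly}
G. M. Kelly, \emph{On the operads of J. P. May}, Repr. Theory Appl. Categ. \textbf{13} (2005), 1--13.

\bibitem[M1]{MayGeo}
J. P. May, \emph{The geometry of iterated loop spaces}, Lecture Notes in Math. 271, Springer, 1972.

\bibitem[M2]{MayOp}
J. P. May, \emph{Definitions: operads, algebras and modules}, Contemp. Math. \textbf{202} (1997), 1--7.

\bibitem[MZZ]{MZZ}
J. P. May, R. Zhang, and F. Zou, \emph{Unital operads, monoids, monads, and bar constructions}, arXiv:2003.10934.

\bibitem[Rez]{Rezk}
C. Rezk, \emph{Spaces of algebra structures and cohomology of operads}, Ph.D. thesis, MIT, 1996.

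\end{thebibliography}

\end{document}
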